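# One rank, one query: a short proof of the matrix–vector lower bound for rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Woodruff, Yang and Zhang proved that a randomized adaptive algorithm needs $p+1$ matrix–vector products to distinguish real matrices of rank at most $p$ from matrices of rank at least $p'>p$, for any constant advantage. We give a half-page proof by induction. Adding a large random rank-one matrix to the input raises its rank by at most one and makes the algorithm's first query useless. Since the first query is never adaptive, no analysis of adaptivity is needed. The proof uses no random matrix theory.

## 1. The theorem and its history

An algorithm has access to an unknown matrix $M\in\mathbb R^{n\times n}$. A *$q$-query algorithm* chooses vectors $v_1,\dots,v_q\in\mathbb R^n$ one at a time, receives $Mv_i$ after choosing $v_i$, and then accepts or rejects. Each query, and the final decision, is an arbitrary measurable function of the previous answers and of a random seed independent of $M$. An algorithm that stops early can be padded with dummy queries.

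The *advantage* of an algorithm $\mathcal A$ on a pair of random matrices $(X,Y)$ is

$$
\bigl|\Pr[\mathcal A\text{ accepts }X]-\Pr[\mathcal A\text{ accepts }Y]\bigr|.
$$

**Theorem 1** (Sun, Woodruff, Yang and Zhang [1]). *Let $0\le p<n$ and $\varepsilon>0$. There are random real $n\times n$ matrices $X$ and $Y$, with $\operatorname{rank}X\le p$ and $\operatorname{rank}Y=n$ almost surely, on which every $p$-query algorithm has advantage at most $\varepsilon$.*

Apply this with $\varepsilon/2$ in place of $\varepsilon$. It follows that, for all $p<p'\le n$, a randomized adaptive algorithm needs at least $p+1$ queries to distinguish $\operatorname{rank}M\le p$ from $\operatorname{rank}M\ge p'$ with advantage at least $\varepsilon$. This is the main theorem of [1] (Theorem 2 there). As noted in [1], it is tight: the answers to $p+1$ independent Gaussian queries almost surely span a space of dimension $\min\{p+1,\operatorname{rank}M\}$.

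### Previous work

The proof in [1] compares a random rank-$p$ matrix with a very small random perturbation of it. It has two parts.

1. For non-adaptive queries, it passes from the answers to their Gram matrix, and then to that matrix's eigenvalues. It compares the two eigenvalue distributions using the joint Wishart eigenvalue density, Weyl's inequality, tail bounds for the smallest and largest eigenvalues, and a lower bound on all eigenvalue gaps.
2. A separate induction, over a sequence of adaptively chosen rotations, shows that adaptive queries do no better on these inputs.

To my knowledge, this is the only published proof of the exact bound $p+1$. The closest related results are the following.

- Braverman, Hazan, Simchowitz and Woodworth [2] proved linear lower bounds for eigenvalue estimation. Their tool is the conditional law of a Wishart matrix after adaptive queries.
- Swartworth and Woodruff [3, Section 4] adapted that tool to show that distinguishing Wishart matrices of ranks $r$ and $r+2$ takes $\Omega(r)$ queries. Their bound holds even when the nonzero eigenvalues have comparable size, but it does not give the exact threshold.
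- A similar conditioning argument in [4, Lemma 4.2] shows that $k$ queries are needed for a different task, recovering the range of a rank-$k$ matrix.
- Over finite fields, Childs, Hung and Li [5, Theorem 4.16] used the polynomial method to prove an $\Omega(n)$ quantum lower bound for rank $n$ versus rank at most $n/2$.

### What is new

The contribution is the proof in Section 2, which needs neither part of the original argument. It uses no eigenvalue estimates, no reduction from adaptive to non-adaptive algorithms, and no description of the input conditioned on the answers. It rests on one algebraic identity, equation (3), and on the fact that a small shift barely changes the law of a Gaussian vector.

Section 3 is not needed for Theorem 1. It shows that the same proof gives explicit parameters and also covers algorithms that multiply by both $M$ and $M^{\mathsf T}$.

The idea of taking a low-rank matrix plus a tiny perturbation comes from [1]. Removing the first step of an algorithm and inducting is in the spirit of round elimination in communication complexity [6].

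## 2. The proof

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix. We use one standard fact. If $a$ is a standard Gaussian vector in $\mathbb R^n$, then for every fixed $s\in\mathbb R^n$ and every measurable set $E$,

$$
\bigl|\Pr[a\in E]-\Pr[a-s\in E]\bigr|\le\min\{1,\|s\|\}.\tag{1}
$$

Indeed, rotate $s$ onto the first axis and let $\varphi$ be the standard normal density. The left side is at most $\int|\varphi(t)-\varphi(t+\|s\|)|\,dt\le\|s\|\int|\varphi'|=\sqrt{2/\pi}\,\|s\|$.

**Proof of Theorem 1.** We induct on $p$, for all $\varepsilon$ at once. For $p=0$, take $X=0$ and $Y=I$.

Let $p\ge1$, and let $(X,Y)$ satisfy the theorem for $p-1$ and $\varepsilon/3$. Below, $M$ stands for either $X$ or $Y$. Let $g$ be a standard normal variable independent of $M$. By bounded convergence, there is a $\delta>0$ such that, for both choices of $M$,

$$
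\mathbb E\,\min\Bigl\{1,\frac{\delta\|M\|}{|g|}\Bigr\}\le\frac\varepsilon3.\tag{2}
$$

Let $a,b\in\mathbb R^n$ be standard Gaussian vectors, independent of each other and of $M$, and put

$$
M'=ab^{\mathsf T}+\delta M .
$$

Almost surely $\operatorname{rank}X'\le p$. Also $Y'$ is almost surely invertible, because for each invertible value of $Y$, the determinant of $Y'$ is a polynomial in $(a,b)$ that is nonzero at the origin.

It remains to show that every $p$-query algorithm $\mathcal A$ has advantage at most $\varepsilon$ on $(X',Y')$. By averaging over the seed, we may assume that $\mathcal A$ is deterministic. Its first query is then a fixed vector $v$. We may assume $\|v\|=1$, since a nonzero query can be rescaled and a zero query can be replaced by any unit vector. Thus $b^{\mathsf T}v$ is standard normal, and in particular almost surely nonzero.

Let $P=I-\dfrac{vb^{\mathsf T}}{b^{\mathsf T}v}$, so that $Pv=0$. Define a matrix $M''$, which we write in two ways:

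$$
M''\;=\;ab^{\mathsf T}+\delta MP\;=\;\Bigl(a-\frac{\delta Mv}{b^{\mathsf T}v}\Bigr)b^{\mathsf T}+\delta M.\tag{3}
$$

*The first form shows that $\mathcal A$ can be run on $M''$ using only $p-1$ queries to $M$.* A simulator draws $a$ and $b$ itself. The answer to the first query is $M''v=(b^{\mathsf T}v)\,a$, which needs no query to $M$. The answer to each later query $w$ is $(b^{\mathsf T}w)\,a+\delta M(Pw)$, which needs one. By the induction hypothesis applied to this simulator, $\mathcal A$ has advantage at most $\varepsilon/3$ on $(X'',Y'')$.

*The second form shows that $M''$ is $M'$ with $a$ shifted.* Condition on $M$ and $b$. Then $a$ is still standard Gaussian, and the shift $s=\delta Mv/(b^{\mathsf T}v)$ is a fixed vector of norm at most $\delta\|M\|/|b^{\mathsf T}v|$. Apply (1) to the set

$$
E=\{x\in\mathbb R^n:\ \mathcal A\text{ accepts }xb^{\mathsf T}+\delta M\},
$$

and average over $M$ and $b$. By (2), $\mathcal A$ has advantage at most $\varepsilon/3$ on $(M',M'')$.

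The triangle inequality along $X',X'',Y'',Y'$ now shows that $\mathcal A$ has advantage at most $\varepsilon$ on $(X',Y')$. ∎

## 3. Explicit parameters and two-sided queries

Call an algorithm *two-sided* if at each step it may ask for either $Mv$ or $M^{\mathsf T}v$, choosing the side adaptively. Unrolling the induction shows that one explicit random matrix of rank $p$ hides any sufficiently small fixed perturbation from $p$ such queries.

**Theorem 2.** *Let $1\le p<n$ and $0<\delta\le\frac12$. Let $a_1,b_1,\dots,a_p,b_p$ be independent standard Gaussian vectors in $\mathbb R^n$, and put*

$$
R=\sum_{k=1}^p\delta^{\,p-k}a_kb_k^{\mathsf T}.
$$

*For every fixed $N\in\mathbb R^{n\times n}$ with $\|N\|\le1$, every two-sided algorithm making $p$ queries in total has advantage at most $6p\sqrt{n\delta}$ on $(R,\;R+\delta^pN)$.*

**Proof.** Put $X_0=0$ and $Y_0=N$, and define

$$
X_k=a_kb_k^{\mathsf T}+\delta X_{k-1},\qquad Y_k=a_kb_k^{\mathsf T}+\delta Y_{k-1}.
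$$

Then $(X_p,Y_p)=(R,R+\delta^pN)$.

We first bound the left side of (2). We have $\mathbb E\|a_kb_k^{\mathsf T}\|=\mathbb E\|a_k\|\cdot\mathbb E\|b_k\|\le n$. Since $\delta\le\frac12$, induction gives $\mathbb E\|M\|\le2n$ whenever $M$ is one of the $X_k$ or $Y_k$. With $t=\sqrt{2n\delta}$,

$$
\mathbb E\,\min\Bigl\{1,\frac{\delta\|M\|}{|g|}\Bigr\}
\le\Pr[|g|<t]+\frac{\delta\,\mathbb E\|M\|}{t}
\le t+\frac{2n\delta}{t}\le3\sqrt{n\delta}.\tag{4}
$$

Let $\alpha_k$ be the supremum of the advantages of two-sided $k$-query algorithms on $(X_k,Y_k)$. Since $\alpha_0=0$, it suffices to show that $\alpha_k\le\alpha_{k-1}+6\sqrt{n\delta}$. As before, we may consider a deterministic algorithm whose first query is a unit vector $v$.

Suppose that this query multiplies $v$ by the input. Form $M''$ as in (3), with $M\in\{X_{k-1},Y_{k-1}\}$ and $(a,b)=(a_k,b_k)$. The simulator of Section 2 can also answer a later transposed query using one query to $M^{\mathsf T}$, because

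$$
(M'')^{\mathsf T}w=(a^{\mathsf T}w)\,b+\delta P^{\mathsf T}(M^{\mathsf T}w).
$$

So the advantage on $(X_{k-1}'',Y_{k-1}'')$ is at most $\alpha_{k-1}$. By (1) and (4), each of the two shifts costs at most $3\sqrt{n\delta}$, which gives the required bound.

Suppose instead that the first query multiplies $v$ by the transpose of the input. Apply the same argument to $(M')^{\mathsf T}=ba^{\mathsf T}+\delta M^{\mathsf T}$, with the roles of $a$ and $b$ exchanged. Transposing $X_{k-1}$ and $Y_{k-1}$ changes neither their norms nor the best two-sided advantage, so the same bound holds. ∎

**Exact ranks.** Let $p<p'\le n$, and take $N$ to be an orthogonal projection of rank $p'-p$. Adding $ab^{\mathsf T}$ to a matrix raises its rank by one whenever $a$ lies outside its column space and $b$ lies outside its row space. Hence $R$ and $R+\delta^pN$ almost surely have ranks exactly $p$ and $p'$. So $p+1$ queries are necessary even for two-sided algorithms that are promised that the rank is exactly $p$ or exactly $p'$.

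**Size of the perturbation.** For $0<\varepsilon\le1$, the choice $\delta=\varepsilon^2/(36p^2n)$ gives advantage at most $\varepsilon$. The perturbation then has scale $\delta^p=2^{-O(p\log(n/\varepsilon))}$. For constant $\varepsilon$, the scale used in [1] is $2^{-\Theta(p^2\log n)}$. Like the instances in [1], ours are ill-conditioned, so this argument does not replace the lower bound of [3] for matrices whose nonzero eigenvalues are comparable.
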